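\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Br}{{\mathrm{Br}}}
\newcommand{\CH}{{\mathrm{CH}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\newcommand{\NS}{{\mathrm{NS}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\tor}{{\mathrm{tor}}}
\newcommand{\non}{{\mathrm{non}\text{-}}}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
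\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tate-Shafarevich groups as geometric Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\newpage

\section{Introduction}
Throughout, $p$ is a prime and $k=\overline{\FF}_p$. The \emph{Brauer group} of a noetherian scheme $X$, regular or not, will mean
$$
\Br(X):=H^2(X,\GG_m)_{\tor}.
$$

\subsection{Tate conjecture and supersingular varieties}
The subject of this paper is the following conjecture of Tate.
\begin{conj}[$T^1(X,\ell)$]\label{tate}
For $X$ smooth and projective over a finitely generated field $K$ and $\ell$ a prime invertible in $K$, the space $H^2(X_{K^s},\QQ_\ell(1))^{G_K}$ is spanned by classes of divisors.
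\end{conj}
Equivalently, $\Br(X_{K^s})^{G_K}(\ell)$ is finite. In characteristic $p$, finiteness at one prime $\ell\neq p$ gives finiteness of the whole prime-to-$p$ part, by Cadoret-Hui-Tamagawa \cite{CHT} and Qin \cite{Qin}, and Qin proved the same for Tate-Shafarevich groups. The open problem is the finiteness at one prime.

The conjecture has a special case in which no classes have to be selected by the Galois action. For a proper variety $Y$ over $k$, we call $H^2(Y,\QQ_\ell)$ \emph{supersingular} if, for a model of $Y$ over a finite field, all eigenvalues of Frobenius on $H^2(Y,\QQ_\ell(1))$ are roots of unity. One then expects line bundles to span all of $H^2(Y,\QQ_\ell(1))$, so that $\Br(Y)(\ell)$ itself is finite. This is the counterpart of an elementary fact over $\mathbb{C}$: if $Y$ is a complex projective variety, possibly singular, with $H^2(Y,\CO_Y)=0$, then $\Pic(Y)\to H^2(Y,\ZZ)$ is onto by the exponential sequence. For results in this direction on $K3$ surfaces, symplectic varieties and Calabi-Yau threefolds, see \cite{Mau,Cha,MP}, \cite{FHL} and \cite{Bra} respectively.

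We will show that once a single singular point is allowed, this special case is equivalent to the whole of Conjecture \ref{tate} in characteristic $p$, already in dimension three and Picard number one.

\subsection{Main theorems}
\begin{defn}
A \emph{test threefold} is an integral normal projective threefold $Y$ over $k$ such that
\begin{itemize}
\item[(i)] $Y$ is smooth outside one closed point, and $\NS(Y)$ has rank one;
\item[(ii)] for all $\ell\neq p$, $H^1(Y,\QQ_\ell)=0$ and $H^2(Y,\QQ_\ell)$ is supersingular;
\item[(iii)] $H^2(Y,W\CO_Y)\otimes\QQ=0$.
\end{itemize}
\end{defn}

The first theorem is unconditional. It realizes arithmetic Brauer groups and Tate-Shafarevich groups as Brauer groups of test threefolds over the algebraically closed field $k$.

\begin{thm}\label{thm1}
Let $M$ be either
\begin{itemize}
\item[(a)] the group $\Br(X_0)$, for a smooth projective geometrically connected surface $X_0$ over a finite field of characteristic $p$, or
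\item[(b)] the group $\Sha(A)$, for an abelian variety $A$ over a global field of characteristic $p$.
\end{itemize}
Then there is a test threefold $Y$, independent of $\ell$, such that
$$
V_\ell\Br(Y)\cong V_\ell M\ \text{ for all }\ell\neq p,\qquad \Br(Y)[\ell]\cong M[\ell]\ \text{ for }\ell\gg0.
$$
Moreover $\dim H^2(Y,\QQ_\ell)=1+\dim V_\ell M$ for all $\ell\neq p$.
\end{thm}
In particular, $M(\non p)$ is finite if and only if $\Br(Y)(\non p)$ is finite. The closest earlier result known to us is due to van Dobben de Bruyn \cite{vDdB}, who related the independence of $\ell$ for ranks of correspondences to the independence of $\ell$ for Betti numbers of arbitrary varieties. Here we need the kernel of a given correspondence to be all of $H^2$ of a projective variety, apart from the hyperplane class.

\begin{thm}\label{thm2}
Fix a prime $\ell\neq p$. The following statements are equivalent.
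\begin{itemize}
\item[(a)] $T^1(X,\ell)$ holds for all smooth projective varieties $X$ over all finitely generated fields of characteristic $p$.
\item[(b)] $\Sha(A)(\ell)$ is finite for all abelian varieties $A$ over all global fields of characteristic $p$.
\item[(c)] $\Br(Y)(\ell)$ is finite for every proper variety $Y$ over $k$ with $H^2(Y,\QQ_\ell)$ supersingular.
\item[(d)] Every test threefold $Y$ has $\dim H^2(Y,\QQ_\ell)=1$.
\end{itemize}
\end{thm}
The equivalence of (a) and (b) is known. It combines the work of Artin and Tate \cite{Tat,Gro} with the reduction of (a) to surfaces over finite fields by Morrow \cite{Mor} and Ambrosi \cite{Amb}. By Kato-Trihan \cite{KT}, (b) is also equivalent to the Birch and Swinnerton-Dyer conjecture in characteristic $p$. Yuan \cite{Yua} reduced (a) further to surfaces with $H^1(X,\CO_X)=0$. All of these forms of the conjecture concern the Galois-invariant part of a larger cohomology group. The new point is that (d) implies them.

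We do not prove Conjecture \ref{tate}, nor any new case of it: Theorem \ref{thm2} is a reduction. We also do not know whether the singular point can be removed (see Remark \ref{smooth}).

Without the Tate conjecture, it is not known whether the corank of $\Sha(A)(\ell)$ is independent of $\ell$, or whether $\Sha(A)(\non p)$ is finite modulo its divisible subgroup. Theorem \ref{thm1} turns both into questions on the cohomology of one threefold. The second becomes the question whether Gabber's theorem \cite{Gab}, stated for smooth projective varieties, holds for this threefold.

\begin{cor}\label{cor}
Let $M$ and $Y$ be as in Theorem \ref{thm1}. The corank of $M(\ell)$ is independent of $\ell\neq p$ if and only if $\dim H^2(Y,\QQ_\ell)$ is. The quotient of $M(\non p)$ by its maximal divisible subgroup is finite if and only if $H^3(Y,\ZZ_\ell)$ is torsion free for $\ell\gg0$.
\end{cor}

The proof of Theorem \ref{thm1} has two steps. The Tate classes on a surface $X$ defined over $\FF_q$ form the kernel of the correspondence $F-q$, where $F$ is the Frobenius. In \S\ref{sec3} we replace this correspondence by a morphism from another surface to a Hilbert scheme of points of $X$. In \S\ref{sec4} we turn that surface into a divisor on a threefold and contract it. Viewing an effective correspondence as a map to a symmetric power is a classical idea (cf.\ \cite{SV}), and so is making a divisor contractible by blowing up a curve on it. The work lies in arranging both steps so that no unwanted classes enter $H^2$.

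\subsection{Notation and Terminology}
\subsubsection*{Fields}
We write $K^s$ for a separable closure of a field $K$, and $G_K$ for $\Gal(K^s/K)$.
\subsubsection*{Varieties}
Varieties are separated schemes of finite type over a field. Smooth projective varieties are connected, except for the terms of a hypercovering. The Hilbert scheme of subschemes of length $N$ of a surface $X$ is written $X^{[N]}$.
\subsubsection*{Correspondences}
If $S$ is a smooth projective surface and $V$ a smooth projective variety, a class $u\in\CH^2(V\times S)$ acts from $H^i(S)$ to $H^i(V)$. We use the same letter for the class and its action. For a variety $X_0$ over $\FF_q$ we put $X=X_0\times_{\FF_q}k$, and we let $F$ denote the pullback by the $k$-linear $q$-Frobenius of $X$.
\subsubsection*{Abelian groups}
For an abelian group $M$, the symbols $M[\ell]$, $M(\ell)$ and $M(\non p)$ stand for the $\ell$-torsion, the $\ell$-primary torsion and the prime-to-$p$ torsion. We put $V_\ell M=\Hom(\QQ_\ell/\ZZ_\ell,M)\otimes\QQ$. When $M[\ell]$ is finite, $\dim V_\ell M$ is the corank of $M(\ell)$, and it is zero exactly when $M(\ell)$ is finite.

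\section{Preliminary reductions}
\subsection{Three cohomology theories}
To treat all assertions of Theorem \ref{thm1} together, we let $H^*$ be any of the following theories for varieties over $k$, with coefficient field $\Lambda$ of characteristic zero:
\begin{itemize}
\item[(I)] $\ell$-adic cohomology for a prime $\ell\neq p$, with $\Lambda=\QQ_\ell$;
\item[(II)] the ultraproduct of the groups $H^*(-,\FF_\ell)$ along a non-principal ultrafilter on the primes $\ell\neq p$, with $\Lambda$ the ultraproduct of the $\FF_\ell$;
\item[(III)] rigid cohomology, with $\Lambda=W(k)[1/p]$.
\end{itemize}
Tate twists are omitted from the notation $H^*$. None of our geometric constructions will depend on the choice of $H^*$.

Each theory has a version with compact supports, with the usual long exact sequence for a closed subset, and satisfies purity on smooth varieties. On smooth projective varieties each is a Weil cohomology with the weak Lefschetz property. For $X_0$ smooth and projective over $\FF_q$, the characteristic polynomial of $F$ on $H^i(X)$ lies in $\ZZ[T]$, is the same for all these theories, and has roots of absolute value $q^{i/2}$. This is due to Deligne \cite{Del} and Katz-Messing \cite{KM} for (I) and (III). For (II) it follows from Gabber's theorem \cite{Gab} that $H^*(X,\ZZ_\ell)$ is torsion free for $\ell\gg0$. Consequently the K\"unneth projectors are polynomials in $F$ that do not depend on the theory. By the Lefschetz formula, the characteristic polynomial of any algebraic correspondence on $H^i(X)$ is then rational and independent of the theory.

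For a proper variety over $k$, the N\'eron-Severi group is finitely generated, and a numerically trivial line bundle has a power algebraically equivalent to zero \cite[XIII, 4.6 and 5.1]{SGA6}. Hence, on a smooth projective variety, a $\Lambda$-linear combination of divisor classes which has degree zero on every curve is zero in $H^2$.

\subsection{The Kummer sequence}
\begin{lem}\label{kummer}
Let $Y$ be a proper variety over $k$. The cokernel of $\Pic(Y)\otimes\Lambda\to H^2(Y)$ is $V_\ell\Br(Y)$ in case \textup{(I)}, and the ultraproduct of the groups $\Br(Y)[\ell]$ in case \textup{(II)}. The quotient of $\Br(Y)(\ell)$ by its maximal divisible subgroup is $H^3(Y,\ZZ_\ell(1))_{\tor}$.
\end{lem}
\begin{proof}
The group $\Pic^0_{Y/k}(k)$ is $\ell$-divisible for $\ell\neq p$. So the Kummer sequence reads
$$
0\lra\NS(Y)/\ell^n\lra H^2(Y,\mu_{\ell^n})\lra\Br(Y)[\ell^n]\lra0,
$$
with $\NS(Y)$ finitely generated. The three assertions follow by taking the inverse limit, the ultraproduct for $n=1$, and the direct limit.
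\end{proof}

For a smooth projective surface $S$ over $k$, let $T(S)\subset H^2(S)$ be the orthogonal complement of the divisor classes. Then
$$
H^2(S)=(\NS(S)\otimes\Lambda)\oplus T(S),
$$
and the cup product is non-degenerate on $T(S)$.

\begin{lem}\label{arith}
Let $X_0$ be a smooth projective geometrically connected surface over $\FF_q$. The kernel of $F-q$ on $T(X)$ is $V_\ell\Br(X_0)$ in case \textup{(I)}, and the ultraproduct of the groups $\Br(X_0)[\ell]$ in case \textup{(II)}. These identifications commute with correspondences defined over $\FF_q$.
\end{lem}
\begin{proof}
Write $H^2(X_0)$ for $H^2(X_0,\QQ_\ell(1))$ in case (I), and for the ultraproduct of the $H^2(X_0,\mu_\ell)$ in case (II). Since $F-q$ is invertible on $H^1(X)$, the Hochschild-Serre spectral sequence identifies $H^2(X_0)$ with the kernel of $F-q$ on $H^2(X)$. The group $\Pic(X_0)$ is finitely generated, and $\Pic(X_0)\otimes\QQ$ is the Galois-invariant part of $\NS(X)\otimes\QQ$. Hence $H^2(X_0)/(\Pic(X_0)\otimes\Lambda)$ is the kernel of $F-q$ on $T(X)$. Now apply the Kummer sequence on $X_0$. All these maps commute with correspondences over $\FF_q$.
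\end{proof}

\subsection{Correspondences between surfaces}
\begin{lem}\label{corr}
Let $S$ and $S'$ be smooth projective surfaces over $k$, and let $u\in\CH^2(S'\times S)$.
\begin{itemize}
\item[(a)] $u$ maps $T(S)$ into $T(S')$.
\item[(b)] If $u$ is supported on $C'\times S$ for a curve $C'\subset S'$, or if $u=S'\times z$ for a zero-cycle $z$ on $S$, then $u$ kills $H^1(S)$ and $T(S)$.
\item[(c)] If $u$ is supported on $S'\times C$ for a curve $C\subset S$, then $u$ kills $T(S)$.
\end{itemize}
\end{lem}
\begin{proof}
The transpose of $u$ takes divisor classes to divisor classes, which gives (a).

In the first case of (b), let $\tilde C'$ be the normalization of $C'$. The action of $u$ on $H^i(S)$ factors through the Gysin map $H^{i-2}(\tilde C')\to H^i(S')$. So $u$ kills $H^1(S)$, and it sends $T(S)$ into $(\NS(S')\otimes\Lambda)\cap T(S')=0$. In the second case, the class of $z$ has zero product with every class of positive degree.

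Finally, (c) follows from (a), from (b) for the transpose of $u$, and from the non-degeneracy of the pairing on $T(S')$.
\end{proof}

\section{From a correspondence to a morphism}\label{sec3}
In this section $X$ is a smooth projective surface over $k$.

\subsection{Hilbert schemes of points}
The scheme $X^{[N]}$ is a smooth projective variety of dimension $2N$. Let $\Xi\subset X^{[N]}\times X$ be the universal subscheme, and let
$$
\mu_N:H^i(X)\lra H^i(X^{[N]})
$$
be the action of its fundamental cycle. Let $\delta\in H^2(X^{[N]})$ be the first Chern class of the direct image of $\CO_\Xi$. Define
$$
\lambda_N:\textstyle\bigwedge^2H^1(X)\lra H^2(X^{[N]}),\qquad a\wedge b\longmapsto\mu_N(a)\cup\mu_N(b).
$$
Suppose that $V$ is smooth and projective and that $g:V\to X^{[N]}$ classifies a family $\CZ\subset V\times X$. Then $g^*\mu_N$ is the action of the fundamental cycle of $\CZ$, because $[\Xi]=\mathrm{ch}_2(\CO_\Xi)$ and $\Xi$ is flat over $X^{[N]}$.

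The next lemma is well known.
\begin{lem}\label{hilb}
For $N\geq2$, the map $\mu_N$ is bijective on $H^1$, and the map
$$
H^2(X)\oplus\textstyle\bigwedge^2H^1(X)\oplus\Lambda\lra H^2(X^{[N]}),\qquad (x,\omega,c)\longmapsto\mu_N(x)+\lambda_N(\omega)+c\delta
$$
is bijective.
\end{lem}
\begin{proof}
G\"ottsche's formula for the Betti numbers \cite{Got} is valid over $k$. It gives
$$
b_1(X^{[N]})=b_1(X),\qquad b_2(X^{[N]})=b_2(X)+\tbinom{b_1(X)}{2}+1.
$$
So it is enough to prove injectivity. Let $U\subset X^N$ be the complement of the diagonals. They have codimension two, so $H^i(X^N)\to H^i(U)$ is injective for $i\leq2$ by purity. Under $U\to X^{[N]}$, the class $\mu_N(a)$ pulls back to $\sum_j\mathrm{pr}_j^*a$, and $\delta$ pulls back to zero. This proves injectivity on $H^1$.

Suppose that $(x,\omega,c)$ maps to zero. The K\"unneth component in $H^1(X)\otimes H^1(X)$ for the first two factors shows that $\omega=0$, and then $x=0$. Finally, $\delta$ has degree $\pm1$ on the projective line obtained by fixing $N-2$ points and varying a subscheme of length two supported at one further point. So $c=0$.
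\end{proof}

\subsection{Construction of the morphism}
\begin{prop}\label{morphism}
Let $\Gamma\in\CH^2(X\times X)$ be a correspondence which is bijective on $H^1(X)$. There are an integer $N\geq2$, a smooth projective surface $D$ and a morphism $g:D\to X^{[N]}$ such that $g^*$ is bijective on $H^1$ and
$$
\Ker\big(g^*:H^2(X^{[N]})\to H^2(D)\big)=\mu_N\big(\Ker(\Gamma|T(X))\big).
$$
\end{prop}
\begin{proof}
\emph{Step 1: an effective cycle.} Let $\iota:D_1\hookrightarrow X^{[2]}$ be a smooth surface cut out by two general hyperplanes in a projective embedding. By weak Lefschetz, $\iota^*$ is bijective on $H^1$ and injective on $H^2$. Put $L=k(D_1)$ and
$$
u=\iota^*\circ\mu_2\circ\Gamma\in\CH^2(D_1\times X).
$$
Let $z$ be a zero-cycle on $X_L$ representing the generic fiber of $u$. We call a zero-cycle on $X_L$ \emph{constant} if it comes from $X$.

Through any closed point $P$ of $X_L$ pass two hypersurface sections which meet properly. Their intersection is an effective cycle containing $P$, and it is rationally equivalent to a constant cycle. Adding enough of these to $z$, we get an effective zero-cycle which is rationally equivalent to $z$ plus a constant cycle. The local ring of $X_L$ at a closed point has quotients of every finite length. So this effective cycle is the fundamental cycle of a finite subscheme $\CZ'\subset X_L$.

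\medskip
\emph{Step 2: adding pencils.} The purpose of this step is to keep divisor classes out of the kernel of $g^*$. Choose smooth connected very ample curves $C_1,\dots,C_\rho$ on $X$ whose classes form a basis of $\NS(X)\otimes\QQ$, and another such curve $C_0$ in the linear system of $C_1$. Taking them general, we may assume that they are distinct and that each $(C_j)_L$ is disjoint from $\CZ'$. Choose finite morphisms
$$
\varphi_j:C_j\lra\PP^1\quad(0\leq j\leq\rho),\qquad\deg\varphi_0\neq\deg\varphi_1,
$$
and constants $c_j\in k$ such that $\varphi_j^{-1}(c_j)$ meets no $C_i$ with $i\neq j$.

Spread $\CZ'$ out to a finite flat family over a dense affine open subset $U\subset D_1$, disjoint from all $U\times C_j$. Pick distinct points $d_0,\dots,d_\rho\in U(k)$. For each $j$, choose regular functions $a_j,b_j$ on $U$ which are local coordinates at $d_j$ and satisfy $a_j(d_i)=c_j$ and $b_j(d_i)=1$ for $i\neq j$. Put $t_j=a_j/b_j\in L$.

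Since $t_j$ is transcendental over $k$, the finite subscheme $\varphi_j^{-1}(t_j)$ of $(C_j)_L$ lies over the generic point of $C_j$. Therefore the union
$$
\CZ=\CZ'\sqcup\varphi_0^{-1}(t_0)\sqcup\dots\sqcup\varphi_\rho^{-1}(t_\rho)\subset X_L
$$
is disjoint. It has some length $N\geq2$ over $L$, and it defines a rational map from $D_1$ to $X^{[N]}$.

Blow up the points $d_j$, and let $R_j$ be the exceptional curves. Near $R_j$, the function $t_j$ is a morphism to $\PP^1$ which restricts to an isomorphism $R_j\cong\PP^1$. For $i\neq j$, the function $t_i$ is regular near $R_j$ and equals $c_i$ on $R_j$. So all the pieces of $\CZ$ extend to finite flat families near $R_j$, and by our choices they are disjoint over $R_j$. Thus the rational map is regular near $R_j$, and on $R_j\cong\PP^1$ it has the form
\begin{equation}\label{pencil}
t\longmapsto\varphi_j^{-1}(t)\sqcup(\text{a fixed subscheme}).
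\end{equation}
Resolve the remaining indeterminacy by blowing up points away from the $R_j$. This gives a smooth projective surface $D$ and a morphism $g:D\to X^{[N]}$. We still write $\iota$ for the composite $D\to D_1\to X^{[2]}$. It remains bijective on $H^1$ and injective on $H^2$.

\medskip
\emph{Step 3: the action on $H^1(X)$ and $T(X)$.} On $X_L$, the cycle $\varphi_j^{-1}(t_j)$ is rationally equivalent to the constant cycle $\varphi_j^{-1}(c_j)$. Hence $[\CZ]-z$ is rationally equivalent to a constant cycle. By the localization sequence for Chow groups, the correspondence $g^*\mu_N-\iota^*\mu_2\Gamma$ is a sum of classes of the two kinds in Lemma \ref{corr} (b). Therefore
\begin{equation}\label{key}
g^*\mu_N=\iota^*\mu_2\Gamma\quad\text{on }H^1(X)\text{ and on }T(X).
\end{equation}
The maps $\mu_N$, $\iota^*$, $\mu_2$ and $\Gamma$ are all bijective on $H^1$. Hence so is $g^*$.

\medskip
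\emph{Step 4: the kernel on $H^2$.} By Lemma \ref{hilb}, every class in $H^2(X^{[N]})$ has the form
$$
\xi=\mu_N(x)+\lambda_N(\omega)+c\delta.
$$
We compute the degree of $g^*\xi$ on $R_j$ from \eqref{pencil}. The family sweeps out $C_j$ once, so $\mu_N(x)$ contributes $x\cdot C_j$. The class $\lambda_N(\omega)$ contributes nothing, as $H^1(\PP^1)=0$. The class $\delta$ has degree $\deg\varphi_{j*}\CO_{C_j}=\chi(\CO_{C_j})-\deg\varphi_j$, by Riemann-Roch. So $g^*\xi=0$ implies
$$
x\cdot C_j+c\,\big(\chi(\CO_{C_j})-\deg\varphi_j\big)=0\qquad(0\leq j\leq\rho).
$$
The curves $C_0$ and $C_1$ are linearly equivalent and $\deg\varphi_0\neq\deg\varphi_1$. Subtracting the equations for $j=0$ and $j=1$ therefore gives $c=0$. The equations then say that $x\in T(X)$.

For $c=0$ and $x\in T(X)$, formula \eqref{key} and the multiplicativity of pullbacks give
$$
g^*\xi=\iota^*\Big(\mu_2(\Gamma x)+\lambda_2\big((\textstyle\bigwedge^2\Gamma)\omega\big)\Big).
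$$
By the injectivity of $\iota^*$ and Lemma \ref{hilb} for $N=2$, this vanishes if and only if $\Gamma x=0$ and $(\bigwedge^2\Gamma)\omega=0$. The last condition means $\omega=0$, because $\Gamma$ is bijective on $H^1(X)$. This proves the proposition.
\end{proof}

\section{From a morphism to a threefold}\label{sec4}
\subsection{Passing to a divisor}
\begin{lem}\label{divisor}
Let $g:D\to W$ be a morphism from a smooth projective surface to a smooth projective variety over $k$, with $g^*$ bijective on $H^1$. There are a smooth projective threefold $Z$, a smooth connected divisor $E\subset Z$ and a morphism $w:Z\to W$ such that
\begin{itemize}
\item[(a)] $H^1(Z)\to H^1(E)$ is bijective;
\item[(b)] $w^*$ maps the kernel of $g^*:H^2(W)\to H^2(D)$ isomorphically onto the kernel of $H^2(Z)\to H^2(E)$.
\end{itemize}
\end{lem}
\begin{proof}
Blowing up a point of $D$ changes neither the hypothesis nor the kernel of $g^*$. So we may assume that $g$ contracts a curve $R\subset D$. Choose an embedding $D\subset\PP^m$ with $m\geq4$, and use it together with $g$ to embed $D$ in $W\times\PP^m$. Let $h$ be the hyperplane class of $\PP^m$. It has positive degree on $R$, while $g^*H^2(W)$ has degree zero on $R$. Hence the restriction
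$$
H^2(W\times\PP^m)=H^2(W)\oplus\Lambda h\lra H^2(D)
$$
has the same kernel as $g^*$.

Let $B$ be the blow-up of $W\times\PP^m$ along $D$. Its exceptional divisor $P$ is a projective bundle of positive relative dimension over $D$. We have $H^1(B)=H^1(W)$, $H^1(P)=H^1(D)$ and
$$
H^2(B)=H^2(W\times\PP^m)\oplus\Lambda[P],\qquad H^2(P)=H^2(D)\oplus\Lambda[P]|_P .
$$
So (a) and (b) hold for the pair $(B,P)$.

Now cut $B$ by general hyperplanes down to a smooth threefold $Z$. By Bertini's theorem, $E=Z\cap P$ is a smooth connected surface. By weak Lefschetz, $H^i(B)\to H^i(Z)$ is bijective for $i\leq2$, $H^1(P)\to H^1(E)$ is bijective, and $H^2(P)\to H^2(E)$ is injective. Thus (a) and (b) hold for $(Z,E)$.
\end{proof}

\subsection{Contracting the divisor}
\begin{lem}\label{contract}
Let $E$ be a smooth connected divisor on a smooth projective threefold $Z$ over $k$, with $H^1(Z)\to H^1(E)$ bijective. There are a blow-up $\pi:Z'\to Z$ along a smooth curve, a normal projective threefold $Y$ smooth outside one point, a birational morphism $f:Z'\to Y$ and an ample class $\eta$ on $Y$, with the following properties. We have $H^1(Y)=0$, and $f^*$ is an isomorphism
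$$
H^2(Y)\stackrel{\sim}{\lra}\Lambda f^*\eta\ \oplus\ \pi^*\Ker\big(H^2(Z)\to H^2(E)\big).
$$
\end{lem}
\begin{proof}
Choose a very ample line bundle $\mathcal L$ on $Z$ such that $H^1(Z,\mathcal L)=0$ and $\mathcal L(E)|_E$ is very ample. Let $C\subset E$ be a smooth connected curve in the linear system of $\mathcal L(E)|_E$. Its equation lifts to a section $s$ of $\mathcal L(E)$ on $Z$. Let $e$ be the canonical section of $\CO(E)$. Locally the ideal of $C$ in $Z$ is $(e,s)$.

Let $\pi:Z'\to Z$ be the blow-up along $C$, let $G$ be the exceptional divisor, and let $E'\cong E$ be the strict transform of $E$. Put
$$
\mathcal M=\pi^*(\mathcal L(E))(-G)=(\pi^*\mathcal L)(E').
$$
Dividing $s$ and $e$ by the equation of $G$ gives a section $s'$ of $\mathcal M$ and the canonical section $e'$ of $\CO(E')$. They have no common zero. In particular $\mathcal M$ is trivial on $E'$. For a basis $l_1,\dots,l_n$ of $H^0(Z,\mathcal L)$ we obtain a morphism
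$$
\psi=[s':e'l_1:\dots:e'l_n]:Z'\lra\PP^n,\qquad\psi^*\CO(1)=\mathcal M.
$$
The preimage of $v=[1:0:\dots:0]$ is $E'$. On $Z'-E'$, the composite of $\psi$ with the projection from $v$ is $\pi$ followed by the embedding $Z\subset\PP^{n-1}$. Locally on $Z$ we have $Z'-E'=\Spec\CO_Z[s/e]$, and $s/e$ is the fiber coordinate of the projection. So $\psi$ restricts to a closed immersion of $Z'-E'$ into $\PP^n-\{v\}$.

Let $Y$ be the normalization of $\psi(Z')$, let $f:Z'\to Y$ be the induced morphism, and let $\eta$ be the pullback of the hyperplane class to $Y$. Since $E'$ is connected, $f$ sends it to a single point $y$, and $f$ identifies $Z'-E'$ with $Y-\{y\}$. Hence $H^i(Y)=H^i_c(Z'-E')$ for $i\geq1$, and there is an exact sequence
$$
0\to H^1(Y)\to H^1(Z')\to H^1(E')\to H^2(Y)\stackrel{f^*}{\to}H^2(Z')\to H^2(E').
$$
The map $H^1(Z')=H^1(Z)\to H^1(E')$ is bijective. So $H^1(Y)=0$, and $H^2(Y)$ is the kernel of the last map. To conclude, note that
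$$
H^2(Z')=\pi^*H^2(Z)\oplus\Lambda[G]=\pi^*H^2(Z)\oplus\Lambda\,c_1(\mathcal M),
$$
and that $c_1(\mathcal M)=f^*\eta$ restricts to zero on $E'$.
\end{proof}

\subsection{The kernel of a correspondence}
\begin{thm}\label{kernel}
Let $X$ be a smooth projective surface over $k$, and let $\Gamma\in\CH^2(X\times X)$ be bijective on $H^1(X)$. There is a normal projective threefold $Y$, smooth outside one point and with $\NS(Y)$ of rank one, such that in each of the theories \textup{(I)}, \textup{(II)}, \textup{(III)}
$$
H^1(Y)=0,\qquad H^2(Y)\cong\Lambda\eta\oplus\Ker(\Gamma|T(X)),
$$
where $\eta$ is an ample class. The isomorphism commutes with the Frobenius of a sufficiently large finite field.
\end{thm}
\begin{proof}
Apply Proposition \ref{morphism}, Lemma \ref{divisor} with $W=X^{[N]}$, and Lemma \ref{contract}, in this order. They show that $f^*$ identifies $H^2(Y)$ with
$$
\Lambda f^*\eta\ \oplus\ \pi^*w^*\mu_N\big(\Ker(\Gamma|T(X))\big),
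$$
and that $\pi^*w^*\mu_N$ is injective on $\Ker(\Gamma|T(X))$. All varieties, morphisms and cycles involved are defined over one finite field, which gives the compatibility with Frobenius.

It remains to find the rank of $\NS(Y)$. For $t\in T(X)$, the class $\pi^*w^*\mu_N(t)$ has degree zero on every curve in $Z'$. Indeed, its degree is the product of $t$ with the divisor that the corresponding family of subschemes sweeps out on $X$. So the class of any line bundle on $Y$ has the same degrees on the curves of $Z'$ as some multiple of $\eta$. Every curve of $Y$ is the image of a curve of $Z'$. Thus all line bundles on $Y$ are numerically proportional to $\eta$, and $\NS(Y)$ has rank one.
\end{proof}

\section{Proofs of the main theorems}
\subsection{Proof of Theorem \ref{thm1}}
\begin{lem}\label{criterion}
Let $X_0$ be a smooth projective geometrically connected surface over $\FF_q$, and let $M$ be an abelian group. Suppose that $\Gamma\in\CH^2(X\times X)$ has the following properties.
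\begin{itemize}
\item[(a)] In all three theories, $\Gamma$ is bijective on $H^1(X)$, and $F=q$ on $\Ker(\Gamma|T(X))$.
\item[(b)] $\Ker(\Gamma|T(X))$ is isomorphic to $V_\ell M$ in case \textup{(I)}, and to the ultraproduct of the groups $M[\ell]$ in case \textup{(II)}.
\end{itemize}
Then the conclusion of Theorem \ref{thm1} holds for $M$.
\end{lem}
\begin{proof}
Let $Y$ be given by Theorem \ref{kernel}. By (a), the Frobenius of a sufficiently large field $\FF_{q^a}$ acts on $H^2(Y)$ as the scalar $q^a$. In case (I), this shows that $H^2(Y,\QQ_\ell)$ is supersingular. In case (III), it shows that $H^2(Y)$ is purely of slope one. By Berthelot-Bloch-Esnault \cite[Thm.\ 1.1]{BBE}, for any proper $Y$ the group $H^2(Y,W\CO_Y)\otimes\QQ$ is the part of slope less than one of the rigid cohomology $H^2(Y)$. So it vanishes, and $Y$ is a test threefold.

The image of $\Pic(Y)\otimes\Lambda$ in $H^2(Y)$ is $\Lambda\eta$. In case (I), Lemma \ref{kummer} and (b) give $V_\ell\Br(Y)\cong V_\ell M$ and the formula for $\dim H^2(Y,\QQ_\ell)$. In case (II), they show that the ultraproducts of the $\Br(Y)[\ell]$ and of the $M[\ell]$ have the same finite dimension. Hence the set of $\ell$ with $\Br(Y)[\ell]\cong M[\ell]$ belongs to every non-principal ultrafilter. Such a set has finite complement.
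\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} \textup{(a)}]
Take $\Gamma=F-q$. It is bijective on $H^1(X)$, since the eigenvalues of $F$ there have absolute value $q^{1/2}$. Now apply Lemmas \ref{arith} and \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} \textup{(b)}]
Let $K=\FF_q(S)$ be the ground field of $A$, where $S$ is a smooth projective geometrically connected curve. Choose a smooth projective geometrically connected curve $\CC$ over $K$, with a rational point, whose Jacobian $J$ has $A$ as an isogeny factor. Choose $\varepsilon\in\End(J)$ with image isogenous to $A$ and $\varepsilon^2=n\varepsilon$ for an integer $n>0$. Let $X_0\to S$ be a regular projective model of $\CC$. It is a smooth projective geometrically connected surface over $\FF_q$.

By Artin's theorem (\cite[Thm.\ 3.1]{Tat}, \cite[\S4]{Gro}), the maps $\Br(X_0)\hookrightarrow\Br(\CC)\to H^1(K,J)$ induce isomorphisms
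\begin{equation}\label{artin}
\Br(X_0)(\ell)\cong\Sha(J)(\ell)\qquad(\ell\neq p).
\end{equation}
Represent $\varepsilon$ by a divisor on $\CC\times_K\CC$ whose components are finite over both factors. Its closure in $X_0\times_SX_0\subset X_0\times X_0$ is a correspondence on $X_0$, which we also call $\varepsilon$. The isomorphism \eqref{artin} commutes with $\varepsilon$, because over $K$ both actions are given by pullback followed by norm along these components.

The correspondence $\varepsilon^2-n\varepsilon$ is represented by a cycle on $X_0\times_SX_0$. Its generic fiber is a divisor on $\CC\times_K\CC$ which induces zero on $J$, and is therefore linearly equivalent to a sum of divisors pulled back from the two factors. So $\varepsilon^2-n\varepsilon$ is rationally equivalent to the closure of such a sum plus a cycle supported on closed fibers of $X_0\times_SX_0\to S$. Each component of the resulting cycle lies over a curve in one of the factors $X_0$. By Lemma \ref{corr}, $\varepsilon^2=n\varepsilon$ on $T(X)$. Hence
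$$
T(X)=T_n\oplus T_0,
$$
where $\varepsilon=n$ on $T_n$ and $\varepsilon=0$ on $T_0$. Both summands are stable under $F$, since $\varepsilon$ is defined over $\FF_q$.

For an integer $c$, put
$$
\Gamma=F-q+c\,(n-\varepsilon).
$$
The determinant of $\Gamma$ on $H^1(X)$ is a polynomial in $c$ with rational coefficients. It is independent of the theory and does not vanish at $c=0$. Choose $c$ which is not a root and satisfies $cn>2q$. On $T_0$ we have $\Gamma=F+(cn-q)$, which is invertible because the eigenvalues of $F$ have absolute value $q$. On $T_n$ we have $\Gamma=F-q$. Thus
$$
\Ker(\Gamma|T(X))=\{t\in T(X):\ Ft=qt,\ \varepsilon t=nt\}.
$$
By Lemma \ref{arith} and \eqref{artin}, in case (I) this is the part of $V_\ell\Sha(J)$ on which $\varepsilon=n$, namely $V_\ell\Sha(A)$. For $\ell\gg0$, the part of $\Sha(J)[\ell]$ on which $\varepsilon=n$ is $\Sha(A)[\ell]$. So in case (II) the kernel is the ultraproduct of the groups $\Sha(A)[\ell]$. Lemma \ref{criterion} completes the proof.
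\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from the formula for $\dim H^2(Y,\QQ_\ell)$. For the second, recall that each $M(\ell)$ is the direct sum of a divisible group and a finite group. So $M(\non p)$ is finite modulo its divisible subgroup if and only if $M(\ell)$ is divisible for $\ell\gg0$. This means that $\dim_{\FF_\ell}M[\ell]=\dim V_\ell M$ for $\ell\gg0$. By Theorem \ref{thm1}, it is equivalent to the divisibility of $\Br(Y)(\ell)$ for $\ell\gg0$. Now use the last assertion of Lemma \ref{kummer}.
\end{proof}

\subsection{Descent of line bundles}
For Theorem \ref{thm2} we also have to pass from smooth varieties to singular ones. The following lemma is a standard consequence of results of Keel and Bhatt-Scholze.

\begin{lem}\label{descent}
Let $V\to Y$ be a surjective morphism of proper varieties over $k$. Let $\mathcal L$ be a line bundle on $V$ whose two pullbacks to $V\times_YV$ are numerically equivalent. Then a positive power of $\mathcal L$ is the pullback of a line bundle on $Y$.
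\end{lem}
\begin{proof}
A numerically trivial line bundle on a proper scheme over $\overline{\FF}_p$ is torsion (cf.\ \cite[Lem.\ 2.16]{Kee}): some power of it lies in $\Pic^0$, and is a point of that group scheme over a finite field. So, after replacing $\mathcal L$ by a power, there is an isomorphism between its two pullbacks. The failure of the cocycle condition is a unit of the finite $k$-algebra $H^0(V\times_YV\times_YV,\CO)$. Such a unit has finite order. Hence a further power of $\mathcal L$ carries a descent datum.

By \cite[Thm.\ 4.1]{BS}, vector bundles on perfect schemes satisfy effective descent for the $v$-topology, and in particular along perfections of proper surjections. So this power descends to the perfection $Y_{\mathrm{perf}}$. Finally $\Pic(Y_{\mathrm{perf}})=\Pic(Y)[1/p]$, and likewise for $V$ \cite[Lem.\ 3.5]{BS}. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
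\begin{proof}
As recalled in the introduction, (a) and (b) are known to be equivalent. We prove (a)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a).

Assume (a), and let $Y$ be as in (c). By de Jong's theorem \cite{dJ}, $Y$ has a proper hypercovering $V_\bullet\to Y$ by smooth projective $k$-schemes. Its first terms are defined over a finite field. In the spectral sequence
$$
E_1^{i,j}=H^j(V_i,\QQ_\ell)\Rightarrow H^{i+j}(Y,\QQ_\ell),
$$
the term $E_1^{i,j}$ is pure of weight $j$. So the kernel of $H^2(Y,\QQ_\ell)\to H^2(V_0,\QQ_\ell)$ has weights at most one. Since $H^2(Y,\QQ_\ell)$ is supersingular, it is pure of weight two, and this map is injective.

The subspace $\NS(V_0)\otimes\QQ_\ell$ is a direct summand of $H^2(V_0,\QQ_\ell(1))$ as a Galois representation \cite[Prop.\ 2.1]{Qin}. By (a), applied to $V_0$ over all sufficiently large finite fields, no eigenvalue of Frobenius on a complement is a root of unity. So $H^2(Y,\QQ_\ell(1))$ maps into $\NS(V_0)\otimes\QQ_\ell$. The two pullbacks to $V_1$ agree on its image, which therefore lies in $Q\otimes_\QQ\QQ_\ell$, where
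$$
Q=\Ker\big(\NS(V_0)\otimes\QQ\lra\NS(V_1)\otimes\QQ\big)
$$
is the kernel of their difference. The morphism $V_1\to V_0\times_YV_0$ is proper and surjective, so numerical equivalence can be tested on $V_1$. By Lemma \ref{descent}, every element of $Q$ comes from $\Pic(Y)\otimes\QQ$. Together with the injectivity above, this shows that $\Pic(Y)\otimes\QQ_\ell\to H^2(Y,\QQ_\ell(1))$ is onto. By Lemma \ref{kummer}, $\Br(Y)(\ell)$ is finite. This proves (c).

Assume (c), and let $Y$ be a test threefold. By Lemma \ref{kummer}, $H^2(Y,\QQ_\ell(1))$ is spanned by $\NS(Y)$. This group has rank one, and the class of an ample line bundle is non-zero. This proves (d).

Assume (d). By Theorem \ref{thm1} (a), $V_\ell\Br(X_0)=0$ for every smooth projective geometrically connected surface $X_0$ over a finite field of characteristic $p$. By Lemma \ref{arith}, $T^1(X_0,\ell)$ holds for all such surfaces. By the theorems of Morrow \cite{Mor} and Ambrosi \cite{Amb}, the Tate conjecture for divisors on these surfaces implies it for all smooth projective varieties over finitely generated fields of characteristic $p$. This proves (a).
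\end{proof}

\begin{rem}\label{smooth}
The singular point is essential to the construction. The map $\pi^*w^*\mu_N$ embeds all of $T(X)$ into the cohomology of the resolution $Z'$, and the classes which are not Tate classes disappear only when $E'$ is contracted. We do not know whether statement (c) of Theorem \ref{thm2} for smooth projective $Y$ alone implies (a).
\end{rem}

\end{document}
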